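\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Op}{\mathrm{Op}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Toroidal $q$-Opers at Resonances and Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koroteev and Zeitlin matched nondegenerate toroidal $q$-opers with nondegenerate solutions of the Bethe equations of a cyclic quiver. We remove the nondegeneracy condition for all values of the deformation parameters $t_1,t_2$, including resonances and roots of unity. For a nonresonant twist, every toroidal $q$-oper with polynomial Pl\"ucker coordinates is a limit of nondegenerate ones, up to a central gauge transformation. Nontrivial central transformations exist only if $t_1$ or $t_2$ is a root of unity. This determines the number of opers, or the dimension of their space, at every value of $t_1,t_2$. We also give a condition under which the Pl\"ucker equations produce the correct multiplicities, and show that it cannot be omitted.
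\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction: Bethe equations at special parameters}

\subsection{Opers and Bethe ansatz}
Solutions of the XXZ Bethe equations can be encoded by $q$-difference connections that are gauge equivalent to a constant diagonal matrix $Z$, the $Z$-twisted Miura $q$-opers \cite{MV,KSZ,FKSZ}. Koroteev and Zeitlin \cite{KZ} carried this over to the cyclic quiver with $n$ vertices, whose Bethe equations depend on two parameters $t_1,t_2$ with $t_1t_2=q^{-1}$. For $n=1$ these equations govern the quantum K-theory of instanton moduli spaces \cite{AO,KZ2}. The main result \cite[Theorems 10.5 and 10.7]{KZ} is a bijection between \emph{nondegenerate} toroidal $q$-opers and \emph{nondegenerate} solutions of the affine $QQ$-system, for $q$ not a root of unity.

At special parameters Bethe roots collide, or their ratios become equal to $t_1$, $t_2$ or $q$, and some Bethe equations turn into $0=0$. Since eigenvalues depend continuously on parameters, the solutions of interest are then the limits of nondegenerate ones. We ask whether opers describe exactly these limits.

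\subsection{Earlier work}
In finite type $A$, degenerate solutions are treated by Wronskian equations, see for example \cite{MTV2,CLV}. There is no finite Wronskian in the toroidal case. The Bethe ansatz for quantum toroidal $\mathfrak{gl}_1$ was established for generic parameters by Feigin, Jimbo, Miwa and Mukhin \cite{FJMM1,FJMM2}. For the rational Bethe equations of the Hilbert scheme with generic parameters, the nondegenerate solutions are known to be indexed by partitions, see \cite[\S1.2]{S} and the references there. A numerical study of the trigonometric equations appears in \cite{PZZ}. Krichever and Varchenko \cite{KV} described the rational cyclic equations without framing or twist by means of an integrable hierarchy.

We include a proof of the generic count because we need it for all cyclic quivers. Our subject is the special parameters: the resonances $t_1^\alpha t_2^\beta=1$, the roots of unity, and arbitrary positions of the singularities.

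\subsection{Main results}
A toroidal Miura $q$-oper is built from polynomials $Q_c$ and $\Lambda_c$, of degrees $k_c$ and $N_c$, attached to the vertices of the quiver. We write $b$ for the parameters $t_1,t_2,Z,\Lambda$. Let $\Op_b(k)$ be the set of those $Q$ for which the gauge transformation to $Z$ has polynomial Pl\"ucker coordinates (Definition \ref{def:oper}). No condition is placed on the zeros of $Q$.

Let $d(k,N)$ be the number of tuples of Young diagrams, $N_c$ of them of colour $c\in\Z/n$, with $k_c$ cells of colour $c$ in total. Here the cell $(i,j)\in\Z_{\ge0}^2$ of a diagram of colour $c$ has colour $c-i+j$. This is the number of torus fixed points of the cyclic quiver variety.

\begin{Thm}\label{thm:main}
Let $t_1,t_2\in\C^\times$ be arbitrary. Let $Z=\diag(\xi_c)$ satisfy $\xi_i/\xi_j\notin q^\Z$ for $i\ne j$, and let $\Lambda_c(0)\neq0$.
\begin{enumerate}
\item[(i)] The limits of nondegenerate solutions of the Bethe equations at parameters $b'\to b$, with $k$ and $N$ fixed, form a finite set $Y_b(k)$. It has $d(k,N)$ points, each counted with the number of generic solutions converging to it.
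\item[(ii)] $\Op_b(k)$ consists exactly of the products $CQ'$, where $C$ is central in the sense of Section \ref{sec:gauge} and $Q'\in Y_b(k-\deg C)$.
\item[(iii)] If neither $t_1$ nor $t_2$ is a root of unity, then $\Op_b(k)=Y_b(k)$. In general, if $\Op_b(k)$ is nonempty,
\[
\dim\Op_b(k)=\max\{r_1+r_2:\ r_i\in\Z_{\geq0},\ d(k-(r_1m_1+r_2m_2)\delta,N)>0\}.
\]
Here $\delta=(1,\dots,1)$, $m_i$ is the order of $t_i^n$, and $r_i$ is omitted if this order is infinite.
\end{enumerate}
\end{Thm}

For nondegenerate $Q$ this is the correspondence of \cite{KZ}, now valid also when $q$ is a root of unity. We impose nonresonance on all pairs $\xi_i,\xi_j$, not only adjacent ones, because this is what makes the gauge transformation unique.

The polynomiality conditions also make $\Op_b(k)$ a scheme, and one may hope that its length is $d(k,N)$ whenever $t_1,t_2$ are not roots of unity. This needs a condition on the singularities. For $n=1$ it says that no ratio of two zeros of $\Lambda$ equals $t_1^\alpha t_2^\beta$ with $\alpha,\beta\geq1$ and $\alpha\beta\le k$.

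\begin{Thm}\label{thm:scheme}
In the setting of Theorem \ref{thm:main}, suppose that neither $t_1$ nor $t_2$ is a root of unity. If $\Lambda$ is separated (Definition \ref{def:sep}), then $\Op_b(k)$ is a local complete intersection of length $d(k,N)$. Without separatedness the length can be larger.
\end{Thm}

A single singular point is always separated. So for the Hilbert scheme of $k$ points in $\C^2$ the length is the number of partitions of $k$, whenever $t_1,t_2$ are not roots of unity. We do not treat resonant twists, and we do not determine the length for nonseparated $\Lambda$.

\subsection{Structure of the paper}
Section \ref{sec:opers} defines the opers. Section \ref{sec:limits} studies limits of nondegenerate solutions and proves part (i). Section \ref{sec:local} contains the main step: near the Bethe roots the twist can be gauged away, and the KP flows then deform any oper to a gauge transform of a nondegenerate one. Tau-functions and flows were used for Bethe equations in \cite{AKLTZ,KV}; here they are applied locally and to degenerate solutions. Section \ref{sec:space} removes the remaining gauge transformation and completes the proofs.

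\section{Toroidal $q$-opers and the full $QQ$-system}\label{sec:opers}

\subsection{Notation}
Fix $n\ge1$. For $p,q\in\C^\times$ put $t_1=p$ and $t_2=(pq)^{-1}$. A family $(F_c(z))_{c\in\Z}$ is \emph{periodic} if $F_{c+n}(z)=F_c(p^{-n}z)$. A matrix is periodic if $M_{i+n,j+n}(z)=M_{ij}(p^{-n}z)$.

A periodic family is a function on the set of \emph{sites} $x=(c,z)\in\Z\times\C^\times$, taken modulo $(c+n,z)\sim(c,p^{-n}z)$. The \emph{colour} of $x$ is $c\bmod n$. The group $\Z^2$ acts on sites by
\[
(c,z)+e_1=(c-1,z),\qquad (c,z)+e_2=(c+1,z/q),
\]
and ``orbit'' refers to this action unless stated otherwise. In the coordinate $w=p^{-c}z$ the shift $e_i$ is multiplication by $t_i$. Put $e=e_1+e_2$ and
\[
\nabla F(x)=\frac{F(x)F(x-e)}{F(x-e_1)F(x-e_2)}.
\]

A \emph{twist} is a matrix $Z=\diag(\xi_c)_{c\in\Z}$ with $\xi_{c+n}=\xi^n\xi_c$. Only the $n$ ratios $\kappa_c=\xi_c/\xi_{c+1}$ will matter. The twist is \emph{nonresonant} if $\xi_i/\xi_j\notin q^\Z$ for $i\neq j$.

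Let $\cQ(k)$ be the variety of periodic families of polynomials with $Q_c(0)=1$ and $\deg Q_c=k_c$. Its dimension is $|k|=k_1+\dots+k_n$. Let $\cB(N)$ be the variety of parameters $b=(p,q,\kappa,\Lambda)$, where $\Lambda$ is a periodic family of polynomials with $\deg\Lambda_c\le N_c$. We call $b$ \emph{good} if the twist is nonresonant, $\deg\Lambda_c=N_c$ and $\Lambda_c(0)\ne0$.

All our varieties are defined over $\mathbb Q$. Hence algebraic statements proved over $\C$ hold over fields abstractly isomorphic to $\C$. We use this for the algebraic closure of the fraction field of a power series ring. The \emph{generic point} of a formal family means the corresponding point over that field.

\subsection{Polynomial opers}
The toroidal Miura $q$-oper attached to $(Q,\Lambda)$ is the upper bidiagonal matrix $A(z)$ with entries
\begin{equation}\label{eq:A}
A_{cc}=a_c(z)=\xi_c\frac{Q_c(qz)Q_{c-1}(z)}{Q_c(z)Q_{c-1}(qz)},\qquad A_{c,c+1}=\xi_{c+1}\Lambda_c(z).
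\end{equation}
It satisfies $A_{i+n,j+n}(z)=\xi^nA_{ij}(p^{-n}z)$. This is the object of \cite[\S10]{KZ}, up to constant factors in $\Lambda_c$ and the direction of the $p$-shift.

For a nonresonant twist there is a unique upper triangular matrix $U$ over $\C[[z]]$ with
\begin{equation}\label{eq:U}
ZU(z)=U(qz)A(z),\qquad U_{cc}=Q_{c-1}/Q_c.
\end{equation}
Indeed, the coefficient of $z^m$ in $U_{ij}$ is found recursively by dividing by $\xi_i-q^m\xi_j$. By uniqueness, $U$ is periodic.

A \emph{Maya diagram of charge $c$} is a set $I=\{c+r-\lambda_r\}_{r\ge1}$, where $\lambda$ is a partition. The corresponding \emph{Pl\"ucker coordinate} is
\[
Q_I=Q_r\det(U_{ij})_{i\in I\cap\Z_{\le r},\ c<j\le r},\qquad r\gg0.
\]
It does not depend on $r$, and $Q_{\Z_{>c}}=Q_c$. The $Q_I$ of charge $c$ are the Pl\"ucker coordinates of the span $W_c(z)$ of the columns of $U$ with index $>c$. This span is a point of the Sato Grassmannian.

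\begin{Def}\label{def:oper}
The oper \eqref{eq:A} is \emph{polynomial} if all $Q_I$ are polynomials. The set of such $Q\in\cQ(k)$ is denoted by $\Op_b(k)$.
\end{Def}

In this case $U_{ij}=Q_{\{i\}\cup\Z_{>j}}/Q_j$ is rational, so the oper is $Z$-twisted, with gauge transformation $v=U^{-1}$.

\subsection{The full $QQ$-system}
We abbreviate $I\cup\{i\}$ to $Ii$.

\begin{Lem}
If $I$ has charge $c+1$ and $i<j$ are not in $I$, then
\begin{equation}\label{eq:QQ}
\xi_iQ_{Ii}(z)Q_{Ij}(qz)-\xi_jQ_{Ii}(qz)Q_{Ij}(z)=\xi_{c+1}\Lambda_c(z)Q_I(z)Q_{Iij}(qz).
\end{equation}
\end{Lem}

\begin{proof}
Consider subspaces $W^-\subset W,W'\subset W^+$ of charges $c+1,c,c,c-1$. Their Pl\"ucker vectors satisfy the three-term identity
\begin{equation}\label{eq:three}
\Delta_{Ii}\Delta'_{Ij}-\Delta_{Ij}\Delta'_{Ii}=\gamma\,\Delta^-_I\Delta^+_{Iij}
\end{equation}
with $\gamma$ independent of $I,i,j$. By \eqref{eq:U} we have $ZW_c(z)\subset W_{c-1}(qz)$. So \eqref{eq:three} applies to $W_{c+1}(z)$, $W_c(z)$, $Z^{-1}W_c(qz)$ and $Z^{-1}W_{c-1}(qz)$. This gives \eqref{eq:QQ} up to a factor independent of $I,i,j$. The $(c,c+1)$ entry of \eqref{eq:U} is the case $I=\Z_{>c+1}$, $i=c$, $j=c+1$, and it fixes the factor.
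\end{proof}

That special case is the $QQ$-system of \cite{KZ}. With $\phi_c=Q_{\{c\}\cup\Z_{>c+1}}/Q_c$ it reads
\begin{equation}\label{eq:phi}
\kappa_c\phi(x)-\phi(x-e)=\rho(x),\qquad \rho=\Lambda/\nabla Q.
\end{equation}

Let $J$ be a Maya diagram with nonempty partition $\lambda$. Let $i$ be its least element, $j$ the largest integer not in $J$, and $I=J\setminus\{i\}$. The partitions of $I$, $Ij$ and $Iij$ are smaller than $\lambda$, so \eqref{eq:QQ} determines $Q_J$ recursively. For good $b$ it follows that $Q_J(0)\neq0$. Leading terms on the left of \eqref{eq:QQ} cannot cancel, so for a polynomial oper the degrees $d_J=\deg Q_J$ are determined by
\begin{equation}\label{eq:deg}
d_{Ii}+d_{Ij}=d_I+d_{Iij}+N_c .
\end{equation}
The dependence of $d_J$ on $N$ is a sum of one $N_{c'}$ for each cell of $\lambda$, so it is nondecreasing. The same degree count holds over a local Artinian algebra. We give $\Op_b(k)$ the scheme structure defined by the vanishing of the coefficients of each $Q_J$ above degree $d_J$. Larger degree bounds give the same scheme.

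\subsection{Gauge transformations}\label{sec:gauge}
Let $D$ be a periodic family of polynomials with $D_c(0)=1$. Multiplying $U$ on the right by $\diag(D_{c-1}/D_c)$ has the effect
\begin{equation}\label{eq:gauge}
Q\mapsto QD,\qquad \Lambda\mapsto\Lambda\nabla D,\qquad Q_I\mapsto D_cQ_I\quad(I\text{ of charge }c),
\end{equation}
and it preserves $\rho$. We call $D$ \emph{central} if $\nabla D=1$. For example, $D$ is central if its zeros form one finite orbit of $e_1$ or of $e_2$. Finite orbits of $e_i$ exist exactly when $t_i$ is a root of unity, and then they have $m_i$ sites of each colour.

A \emph{rectangle} is a collection of sites $y+ie_1+je_2$ with $0\le i<\alpha$ and $0\le j<\beta$, where $\alpha,\beta\geq1$. These sites are its \emph{cells}. Its \emph{corners} are $y$ and $y+\alpha e_1+\beta e_2$, and its \emph{anticorners} are $y+\alpha e_1$ and $y+\beta e_2$. If the zeros of $R$ form a rectangle, then the divisor of $\nabla R$ is the sum of the corners minus the sum of the anticorners.

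The next lemma is an analogue of the description of the Bruhat order by transpositions \cite{BB}. For an integer-valued function $m$ we write $\nabla m(x)=m(x)+m(x-e)-m(x-e_1)-m(x-e_2)$.

\begin{Lem}\label{lem:rect}
Let $m\geq0$ be a nonzero integer-valued function on sites. Suppose that its support is finite and contains no finite orbit of $e_1$ or $e_2$. Then the support contains a rectangle with pairwise distinct cells whose corners $y,y'$ satisfy $[y]+[y']\le\max(\nabla m,0)$ as divisors.
\end{Lem}

\begin{proof}
Lift $m$ to $\Z^2$ along an orbit meeting the support, and let $L$ be the stabilizer. Every row and column meets the support in finite segments. We use the formula
\begin{equation}\label{eq:sum}
\sum_{(i,i']\times(j,j']}\nabla m=m(i,j)+m(i',j')-m(i,j')-m(i',j).
\end{equation}
Call a point \emph{positive} if $\nabla m>0$ there. A \emph{pair} consists of positive points $y,y'$ such that $[y,y')=[y_1,y_1')\times[y_2,y_2')$ is nonempty and lies in the support.

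\emph{Pairs exist.} Let $x$ be in the support. The points $x'\ge x$ with $[x,x']$ in the support form a finite Young diagram, and $m$ vanishes at its addable cells. Apply \eqref{eq:sum} to two consecutive addable cells $(i,j')$ and $(i',j)$. The sum is positive, so there is a positive $y'$ with $[x,y')$ nonempty and in the support. By the symmetric argument there is a positive $y\le x$ with $[y,x]$ in the support. The first statement, applied to $y$ in place of $x$, gives a pair.

\emph{Some pair satisfies}
\begin{equation}\label{eq:pair}
y'-y\notin L\quad\text{or}\quad\nabla m(y)\ge2 .
\end{equation}
Take a pair of least height, say $0$ and $\gamma=(\alpha,\beta)$, and suppose that $\gamma\in L$ and $\nabla m(0)=1$. Extend $[0,\gamma)$ horizontally to a maximal rectangle $[i_0,i_1)\times[0,\beta)$ in the support. Then $m(i_0-1,j_0)=m(i_1,j_1)=0$ for some $0\le j_0,j_1<\beta$. By \eqref{eq:sum} and $\gamma$-periodicity, the sum of $\nabla m$ over $[i_0,i_1-\alpha]\times(j_1-\beta,j_0]$ equals
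\[
m(i_0-1+\alpha,j_1)+m(i_1-\alpha,j_0)\ge2 .
\]
So this region contains a positive point $x\neq0$. If $x_2\ne0$, then $x$ or $x+\gamma$ lies in $[i_0,i_1]\times(0,\beta)$ and forms a pair of smaller height with $0$ or with $\gamma$. Hence $x_2=0$. Then $x\notin L$, since otherwise a whole row would lie in the support. The pair $(x,\gamma)$ if $x_1<0$, or $(0,x+\gamma)$ if $x_1>0$, satisfies \eqref{eq:pair}.

Finally take a pair $y,y'$ of least width among those satisfying \eqref{eq:pair}. Suppose that two points of $[y,y')$ differ by a nonzero $\gamma\in L$. Both coordinates of $\gamma$ are nonzero, and we may assume $\gamma_1>0$. The rectangle $[y+\gamma,y')$ lies in the union of $[y,y')$ and its translate by $\gamma$. So $y+\gamma,y'$ is a narrower pair satisfying \eqref{eq:pair}, a contradiction.
\end{proof}

In particular, the zeros of a central $D$ form a sum of finite orbits of $e_1$ and $e_2$.

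\begin{Def}\label{def:sep}
The family $\Lambda$ is \emph{separated} if no two of its zeros, listed with multiplicity, differ by $\alpha e_1+\beta e_2$ with $\alpha,\beta\ge1$ and $\alpha\beta\le|k|$.
\end{Def}

\section{Limits of nondegenerate solutions}\label{sec:limits}

\subsection{Bethe equations}
We call $(Q,\Lambda)$ a \emph{nondegenerate solution} if the zeros of $Q$ are simple and every zero $x$, of colour $c$, satisfies two conditions. The first is that $Q(x+e_1)$, $Q(x+e_2)$, $Q(x+e)$, $\Lambda(x)$ and $\Lambda(x+e)$ are nonzero. The second is the Bethe equation
\begin{equation}\label{eq:Bethe}
\kappa_c=F_x:=-\frac{\Lambda(x)}{\Lambda(x+e)}\,\frac{Q(x-e_1)}{Q(x+e_2)}\,\frac{Q(x-e_2)}{Q(x+e_1)}\,\frac{Q(x+e)}{Q(x-e)} .
\end{equation}
An equivalent form is
\begin{equation}\label{eq:res}
\Res_x\rho\,\frac{dz}z+\kappa_c\Res_{x+e}\rho\,\frac{dz}z=0 .
\end{equation}

These conditions involve only the class $[\Lambda]$ of the $\Lambda_c$ modulo $Q_c(z)Q_c(qz)$. Let $\cE(k)$ be the smooth variety of tuples $(p,q,\kappa,Q,[\Lambda])$, and let $\cL(k)\subset\cE(k)$ be the closure of the set of nondegenerate solutions. The Bethe equations are $|k|$ independent linear conditions on $[\Lambda]$. Hence $\cL(k)$ is irreducible of codimension $|k|$.

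Let $Y(k,N)\subset\cB(N)\times\cQ(k)$ be the reduced preimage of $\cL(k)$. Its components have dimension at least $\dim\cB(N)$. If all $N_c\ge2k_c$, it is a vector bundle over $\cL(k)$, hence irreducible. From now on $Y_b(k)$ denotes the fibre of $Y(k,N)$ over $b$; this fibre does not change when $N$ is increased. We will see that it is the set of limits in Theorem \ref{thm:main}.

\begin{Prop}\label{prop:limit}
If $b$ is good, then $Y_b(k)\subset\Op_b(k)$.
\end{Prop}

\begin{proof}
Take $N'_c\ge\max(N_c,2k_c)$. The coefficients of $Q_I$ are rational functions on $\cB(N')\times\cQ(k)$, regular wherever the twist is nonresonant. By the degree bound \eqref{eq:deg}, it suffices to prove polynomiality on a Zariski dense set of points of $Y(k,N')$ with good parameters. So assume that $(Q,\Lambda)$ is nondegenerate, $|q|<1$, $p$ and $q$ are multiplicatively independent, and the zeros of $Q$ lie in distinct orbits.

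Work with a large finite block of $U$. Since $|q|<1$, it converges near $0$, and \eqref{eq:U} continues it meromorphically to $\C$. The $a_c$ are bounded at infinity, so its entries grow at most polynomially on a sequence of circles $|z|=r|q|^{-m}$. It remains to show that the $Q_I$ have no poles.

A coset of $q^\Z$ contains at most one zero $s$, of a single $Q_c$. If it contains none, $U$ is regular on it. Otherwise put $M=1+\mu E_{c+1,c}$ near $s$, where $\mu=-a_c/(\xi_{c+1}\Lambda_c)$, and put $M=1$ near the other points of the coset. We claim that $M(qz)^{-1}A(z)M(z)$ is regular on the coset. Near $s$, the entries that differ from those of $A$ are $0$ and $\mu a_{c+1}$, and the latter is regular. Near $s/q$ they are $-\mu(qz)a_c(z)$, which is regular, and
\[
a_{c+1}(z)+a_c(qz)\Lambda_c(z)/\Lambda_c(qz),
\]
whose residue vanishes by \eqref{eq:Bethe}. So by \eqref{eq:U}, regularity of $UM$ propagates outwards from a neighbourhood of $0$. The minors defining the $Q_I$ are the same for $U$ and $UM$.
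\end{proof}

\subsection{Finiteness}
We multiply the Bethe equations over a group of roots, as in \cite[\S6]{MTV1}. At a point of $Y(k,N)$, let $Q=Q'Q''$, where no zero of $Q'$ is in the orbit of a zero of $Q''$ or of $\Lambda$. Put $\beta=\deg Q'$. Then
\begin{equation}\label{eq:prod}
\prod_{c=1}^n\kappa_c^{\beta_c}=q^r\prod_{Q'(x)=0}\frac{\Lambda(x)}{\Lambda(x+e)}\,\frac{Q''(x-e_1)}{Q''(x+e_2)}\,\frac{Q''(x-e_2)}{Q''(x+e_1)}\,\frac{Q''(x+e)}{Q''(x-e)},
\end{equation}
where the integer $r$ depends only on $\beta$. For nondegenerate solutions this holds because the factors coming from $Q'$ cancel in pairs, by $(1-v)/(1-v^{-1})=-v$, and leave a power of $q$. The general case follows by continuity on $\cL(k)$, since the factorization persists nearby and the denominators do not vanish.

\begin{Prop}\label{prop:finite}
The projection $Y(k,N)\to\cB(N)$ is finite over a Zariski neighbourhood of every good point $b$. Over this neighbourhood every component is dominant, and the projection is open in the classical topology.
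\end{Prop}

\begin{proof}
Otherwise there is a point of $Y(k,N)$ over Puiseux series whose parameters tend to $b$, while some zeros of $Q$ tend to $\infty$ or to $0$. We treat $\infty$; the case of $0$ is the same with lowest terms in place of leading terms.

The $Q_I$ are polynomials by Proposition \ref{prop:limit}. Let $\beta_I$ be the number of zeros of $Q_I$ tending to $\infty$, and write $\beta_c$ when $I=\Z_{>c}$. Rescale each $Q_I$ so that it has a nonzero limit. By nonresonance at $b$, the degrees of the limits also satisfy \eqref{eq:deg}. Therefore $\beta_{Ii}+\beta_{Ij}=\beta_I+\beta_{Iij}$. It follows that $\beta_{Ii}-\beta_I$ is independent of $I$, and so equals $\beta_{i-1}-\beta_i$. If this number were negative, adding many elements congruent to $i$ modulo $n$ would make some $\beta_I$ negative. By periodicity, all $\beta_c$ are thus equal to one number $m>0$.

Apply \eqref{eq:prod} to the escaping zeros. Each ratio on the right tends to a power of $q$. So $\xi_0/\xi_{mn}\in q^\Z$ at $b$, a contradiction. This proves finiteness. The other assertions follow because $\cB(N)$ is smooth and all components have dimension at least $\dim\cB(N)$.
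\end{proof}

\subsection{The degree}
We construct real solutions by minimizing a potential, a method going back to Yang and Yang \cite{YY}. Let $\lambda$ be a Young diagram with first cell $o$. Let $K_\lambda$ be the cone of real vectors $(s_\nu)_{\nu\in\lambda}$ with $s_o\ge0$ and $s_\nu\le s_{\nu+e_i}$. With $\ell(v)=v\log v-v$, put
\[
\Phi_\lambda=\ell(s_o)+\sum_{i=1,2}\ \sum_{\nu,\,\nu+e_i\in\lambda}\ell(s_{\nu+e_i}-s_\nu)-\sum_{\nu,\,\nu+e\in\lambda}\ell(s_{\nu+e}-s_\nu).
\]

\begin{Lem}\label{lem:min}
\begin{enumerate}
\item[(a)] For any smooth $\psi$, the function $\Phi_\lambda+\psi$ on $K_\lambda$ has no local minimum on the boundary.
\item[(b)] Let $\lambda$ be rectangular with last cell $o'$. On the interior of $K_\lambda\cap\{s_{o'}\le1\}$ put $M_\nu=\exp\partial_{s_\nu}(\Phi_\lambda+\ell(1-s_{o'}))$. Then $(M_\nu)$ takes every value in $\mathbb R_{>0}^\lambda$.
\end{enumerate}
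\end{Lem}

\begin{proof}
At a boundary point, some connected component of a level set of $s$ has at least two cells, or it is $\{o\}$ and $s_o=0$. Increase $s_\nu$ by $\varepsilon$ at a maximal cell $\nu$ of this component. The function changes by $m\varepsilon\log\varepsilon+O(\varepsilon)$. In the second case $m=1$. In the first case $m$ is the number of the cells $\nu-e_1,\nu-e_2$ in the component, minus one if $\nu-e$ is in it. If $\nu-e$ is in the component, then so are both $\nu-e_i$. Thus $m\ge1$, which proves (a).

In (b), the same argument applies to levels below $1$, and the symmetric argument applies to the level $1$. So after adding any linear function, the minimum on the polytope is an interior critical point.
\end{proof}

\begin{Prop}\label{prop:degree}
The generic fibre of $Y(k,N)\to\cB(N)$ consists of $d(k,N)$ nondegenerate solutions. The scheme of opers is reduced at each of them.
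\end{Prop}

\begin{proof}
\emph{Upper bound.} Take a generic parameter over Puiseux series in which $p,q,\Lambda$ are constant and all $\kappa_c$ tend to $0$. By \eqref{eq:prod}, no zero of $Q$ tends to $0$ or $\infty$. Normalize $\Lambda_c$ and all $Q_I$ to have constant term $1$. By \eqref{eq:QQ}, the coefficients of the $Q_I$ are then regular at $\kappa=0$, where
\[
Q_{Ii}(qz)Q_{Ij}(z)=\Lambda_c(z)Q_I(z)Q_{Iij}(qz).
\]
For a row or a column of length $m$ this recursion telescopes. Polynomiality of these two coordinates becomes
\begin{equation}\label{eq:div}
Q(x)\ \Big|\ Q(x-e_2)\,Q(x-me_1)\prod_{j=0}^{m-1}\Lambda(x-je_1),
\end{equation}
together with the same condition with $e_1$ and $e_2$ exchanged.

For large $m$ the factors $Q(x-me_i)$ do not vanish at the zeros of $Q$. The zeros of $\Lambda$ lie in distinct free orbits. So the two conditions force the zeros of $Q$ to be simple and to form Young diagrams based at the zeros of $\Lambda$. Over the dual numbers they force each zero to remain the shift of a preceding zero, or to remain equal to the zero of $\Lambda$. Thus at $\kappa=0$ there are at most $d(k,N)$ points, and the equations have Jacobian of rank $|k|$ at each. By Hensel's lemma each has at most one lift, and the lift is reduced.

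\emph{Lower bound.} In the coordinate $w$, take $t_1$ and the zeros of $\Lambda$ positive and multiplicatively independent. Take $t_1t_2=\exp h$ with $h>0$ small and generic. Given a tuple of diagrams, place a zero of $Q$ at $w=a\,t_1^it_2^j\exp s_\nu$ for each cell $\nu=(i,j)$ of the diagram based at $a$. Here $s$ is in the interior of the product of the cones $K_\lambda$, and $s_\nu<\eta$ with $\eta\ll h$.

Each of the four ratios in \eqref{eq:Bethe} compares the values of one polynomial at two nearby points. Since $s$ is strictly increasing, no zero lies between these points, except for $x$ itself in the last ratio. Hence $F_\nu>0$. The pairing of factors used for \eqref{eq:prod} shows that $\sum\log F_\nu\,ds_\nu$ is closed. Separating the factors that vanish at $s=0$, we see that this form is $d(\sum\Phi_\lambda+\psi)$ with $\psi$ analytic near $0$.

Minimize $\sum\Phi_\lambda+\psi-\sum_\nu s_\nu\log\kappa_{c(\nu)}$ over the closed region, where $c(\nu)$ is the colour of $\nu$. For small positive $\kappa$, the values on the faces $s_\nu=\eta$ exceed the value at $0$. By Lemma \ref{lem:min}(a) the minimum is interior, so it is a nondegenerate solution. Different tuples give different solutions. This works on an open set of real parameters, which is Zariski dense in $\cB(N)$.
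\end{proof}

Propositions \ref{prop:finite} and \ref{prop:degree} prove Theorem \ref{thm:main}(i).

\section{Local opers and their deformations}\label{sec:local}

\subsection{Local opers}
In this section the twist is nonresonant and $p,q,\kappa$ are fixed. We allow coefficients in a local Artinian $\C$-algebra $B$. The case $B\neq\C$ is needed only for Theorem \ref{thm:scheme}.

Let $X\subset\C^\times$ be a finite union of cosets of the group generated by $q$ and $p^n$. Near $z_0\in X$ we use the coordinate $u$ given by $z=z_0(1+u)$. The shifts $e_1,e_2$ preserve $u$.

\begin{Def}
A \emph{local oper} consists of germs $Q(x),\Lambda(x)\in B[[u]]$ at the sites over $X$, and a periodic upper triangular matrix $U$ of germs in $B((u))$, such that:
\begin{enumerate}
\item $Q(x)$ and $\Lambda(x)$ are nonzero modulo the maximal ideal of $B$, and $Q(x)$ is a unit for all but finitely many $x$;
\item equation \eqref{eq:U} holds, and all $Q_I$ lie in $B[[u]]$.
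\end{enumerate}
\end{Def}

A polynomial oper gives a local one, for any $X$ containing the zeros of $Q$.

Germs $Q,\Lambda$ as in (1) define a point $[Q,\Lambda]$ of some $\cE(k)$, as follows. By Weierstrass preparation, $Q=\epsilon\bar Q$ with $\bar Q\in\cQ(k)$ and $\epsilon$ a family of units. We take the point $(\bar Q,[\Lambda/\nabla\epsilon])$. This normalization preserves the polar parts of $\rho$. The construction works equally well when the germs depend on formal parameters.

\subsection{KP flows}
We recall the facts we need from Sato's theory, see \cite{JM}. Let $V$ be a point of the Sato Grassmannian with Pl\"ucker coordinates $\Delta_\lambda$. Its tau-function is $\tau=\sum\Delta_\lambda s_\lambda(T)$, where $s_\lambda$ are the Schur polynomials. We use only the times $T=(T_1,T_2,T_3)$ and write $\partial_i=\partial/\partial T_i$. Let $S$ be the shift matrix with ones below the diagonal. The Pl\"ucker coordinates of $\exp(\sum T_mS^m)V$ at the empty and the one-cell partition are $\tau$ and $\partial_1\tau$. The KP equation reads
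\begin{equation}\label{eq:KP}
\partial_1^4\log\tau+6(\partial_1^2\log\tau)^2+3\partial_2^2\log\tau-4\partial_1\partial_3\log\tau=0 .
\end{equation}
If $V\subset V'$ has codimension one, their tau-functions satisfy the modified KP equation
\begin{equation}\label{eq:mKP}
\partial_1^2\log(\tau\tau')+(\partial_1\log(\tau/\tau'))^2\pm\partial_2\log(\tau/\tau')=0,
\end{equation}
where the sign will not matter. Coefficient by coefficient, the bilinear forms of these equations are identities between finitely many minors. So they hold over $B((u))$.

\begin{Prop}\label{prop:KP}
Suppose that $q$ is not a root of unity. For every local oper there are germs $\tau(x)\in B[[u,T]]$, equal to $Q(x)$ at $T=0$, with the following properties.
\begin{enumerate}
\item[(a)] If $B=\C$, the generic point of $[\tau,\Lambda]$ is represented by $(ED,\Lambda^\sharp\nabla D)$. Here $E$, $D$, $\Lambda^\sharp$ and $\Lambda^\sharp\nabla D$ are polynomial, $\Lambda_c^\sharp(0)\neq0$, and $(E,\Lambda^\sharp)$ is a nondegenerate solution. Every zero of $E$ has $u\ne0$.
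\item[(b)] Suppose that $t_1,t_2$ are not roots of unity and $\Lambda$ is separated. Then $D=1$, and for any $B$ the Bethe equations hold at the generic point.
\end{enumerate}
\end{Prop}

\begin{proof}
Consider one orbit, with sites $x=(c,q^mz_0)$. Put
\[
V_{c,m}=\Theta Z^{-m}W_c(q^mz_0(1+u)),
\]
where $\Theta$ is a constant invertible diagonal matrix, chosen as follows. If the orbit is free, take $\Theta=1$. Otherwise its stabilizer is generated by a translation $(c,m)\mapsto(c+nr,m+s)$ with $p^{nr}=q^s$. Here $r\ne0$, as $q$ is not a root of unity. So we can choose $\Theta$ with $\Theta Z^{-s}S^{nr}\Theta^{-1}=S^{nr}$. Since $S^n$ commutes with $Z$ up to a scalar, periodicity of $U$ gives $V_{c+nr,m+s}=S^{nr}V_{c,m}$.

Let $\tau(x)$ be the tau-function of $V_{c,m}$, normalized to be $Q(x)$ at $T=0$. It depends only on the site $x$. Its coefficients are finite linear combinations of the $Q_I$, so it lies in $B[[u,T]]$.

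We have $V_{c+1,m}\subset V_{c,m}\subset V_{c-1,m+1}$. So \eqref{eq:mKP} relates $\tau(x)$ to $\tau(x-e_1)$ and to $\tau(x-e_2)$. Now apply \eqref{eq:three} to the four subspaces at $x-e_1$, $x$, $x-e$ and $x-e_2$. Its factor $\gamma$ does not change when all four are moved by $\exp(\sum T_mS^m)$, so it can be computed at $T=0$. There $\partial_1\log\tau(x)=\theta_x\phi(x)$, with $\theta_x=\kappa_c^{-m}\Theta_c/\Theta_{c+1}$. By \eqref{eq:phi} we obtain
\begin{equation}\label{eq:Toda}
\partial_1\log\frac{\tau(x)}{\tau(x-e)}=\theta_{x-e}\frac{\Lambda(x)}{\nabla\tau(x)},\qquad \theta_x=\kappa_c\theta_{x-e}.
\end{equation}

Let $B=\C$ and factor the $\tau(x)$ in $\C[[u,T]]$. Call an irreducible factor $f$ \emph{static} if $f$ divides $\partial_1f$, and \emph{moving} otherwise. The factor $u$ is static, so no moving factor divides any $\Lambda(x)$. Put $m(x)=\ord_f\tau(x)$.

Let $f$ be moving. The pole of order four along $f$ in \eqref{eq:KP} gives $m(x)^2=m(x)$. The pole of order two in \eqref{eq:mKP} gives
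\[
(m(x)-m(x-e_i))^2=m(x)+m(x-e_i).
\]
Hence $m\le1$, and $m(x)$ and $m(x-e_i)$ are not both $1$. If $m(x)=m(x-e)=1$, the right side of \eqref{eq:Toda} would have a double pole, while the left side has at most a simple one. So this is excluded too. When $m(x)=1$, comparing the simple poles of \eqref{eq:Toda} at $x$ and at $x+e$ gives \eqref{eq:res}, with nonzero residues.

If $f$ is static, the left side of \eqref{eq:Toda} is regular along $f$. Hence
\begin{equation}\label{eq:static}
\nabla m\le\ord_f\Lambda .
\end{equation}

Each $f$ is a Weierstrass polynomial in $u$, up to a unit. At the generic point its roots are simple, and distinct factors have no common root. Let $E$ and $D$ collect the roots of the moving and the static factors respectively. Choose a polynomial representative $\bar\Lambda$ of the class in $[\tau,\Lambda]$, with $\bar\Lambda_c(0)\ne0$. By \eqref{eq:static}, $\Lambda^\sharp=\bar\Lambda/\nabla D$ is polynomial. This proves (a).

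In (b), a static factor would contradict separatedness, by \eqref{eq:static} and Lemma \ref{lem:rect}. The zeros at the generic point are then simple, and the comparison of residues in \eqref{eq:Toda} works over $B$.
\end{proof}

\subsection{Roots of unity}
If $q$ is a root of unity, the twist cannot be removed along a coset of $q^\Z$. In this case we first deform $q$.

\begin{Prop}\label{prop:root}
Let $q$ be a root of unity. Suppose that $\Lambda$ is rational with $\Lambda_c(0)\neq0,\infty$, that all $Q_I$ are polynomials, and that the $Q_I$ of any fixed charge have no common zero. Then $\Lambda$ is polynomial. Moreover, there are germs $Q_\eta,\Lambda_\eta$ over $B[[\eta]]$, equal to $Q,\Lambda$ at $\eta=0$, which at the generic point form a local oper with parameters $p$, $q_\eta=q\exp\eta$ and $\kappa$.
\end{Prop}

\begin{proof}
Take $X$ containing the zeros of $Q$ and the poles of $\Lambda$. At each point of $X$, some Pl\"ucker coordinate of $W_c$ is a unit. So $W_c$ is a graph over $B[[u]]$ and has a reduction $\bar W_c$ over $\C$. Let $I_c$ be its set of pivots, that is, of the largest indices of nonzero entries of its vectors. Then $Q_{I_c}$ is a unit, and nested subspaces have nested sets of pivots. Apply \eqref{eq:QQ} with $I$ and $Iij$ the pivot sets of $\bar W_{c+1}(z)$ and $\bar W_{c-1}(qz)$. It shows that $\Lambda$ is regular.

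Define $\sigma(j)$ by $I_{j-1}=I_j\cup\{\sigma(j)\}$. We have $I_c=\Z_{>c}$ at all but finitely many sites. So $\sigma$ is a permutation of $\Z$, depending on the point of $X$, with $|\sigma(j)-j|$ uniformly bounded. We use the same letter for its matrix. Let the $j$th column of $g$ be the vector of $W_{j-1}$ with entry $1$ at $\sigma(j)$ and entries $0$ on $I_j$. Then $\sigma^{-1}g$ is upper unipotent. By the definition of pivots, the reduction of $g\sigma^{-1}$ is upper unipotent too.

Let $\cA$ be the ring of periodic matrices of regular germs on $X$ with finitely many nonzero diagonals below the main one. Then $g\in\cA^\times$. The matrix $G=g(qz)^{-1}Zg(z)$ vanishes above the superdiagonal. We claim that there are $g_\eta\equiv g$ and a diagonal $h_\eta\equiv1$ modulo $\eta$, both in $\cA[[\eta]]$, such that
\begin{equation}\label{eq:def}
Z^{-1}g_\eta(q_\eta z)\,G\,h_\eta\,g_\eta(z)^{-1}=1 .
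\end{equation}
Suppose that this holds modulo $\eta^r$. Replace $g_\eta$ by $(1+\eta^rP)g_\eta$ and $h_\eta$ by $h_\eta(1+\eta^rH)$. The coefficient of $\eta^r$ on the left changes by
\[
Z^{-1}P(qz)Z-P(z)+gHg^{-1}.
\]
The map sending $H$ to the diagonal part of $gHg^{-1}$ reduces to a permutation of entries. By completeness it is bijective, so $H$ can cancel the diagonal of the error. For $i\ne j$, the operator $f\mapsto(\xi_j/\xi_i)f(qz)-f(z)$ is invertible, because $q$ has finite order and $\xi_j/\xi_i\notin q^\Z$. So $P$ can cancel the rest. This proves the claim.

Order by order in $\eta$, factor $\sigma^{-1}g_\eta=n_\eta l_\eta$, with $n_\eta$ upper unipotent and $l_\eta$ lower triangular. Let $W_{c,\eta}$ be the span of the columns of $\sigma n_\eta$ with index $>c$. By \eqref{eq:def}, $ZW_{c,\eta}(z)\subset W_{c-1,\eta}(q_\eta z)$. Normalize the Pl\"ucker vector of $W_{c,\eta}$ so that its coordinate at $I_c$ is $Q_{I_c}$. Its coordinates $Q_{I,\eta}$ are then periodic, lie in $B[[u,\eta]]$, and equal $Q_I$ at $\eta=0$.

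After inverting the $Q_{c,\eta}$, this flag is spanned by the columns of an upper triangular matrix $U_\eta$ with diagonal $Q_{c-1,\eta}/Q_{c,\eta}$. The matrix $U_\eta(q_\eta z)^{-1}ZU_\eta(z)$ is bidiagonal, so it has the form \eqref{eq:A} for some $\Lambda_\eta$. The argument of the first paragraph shows that $\Lambda_\eta$ is regular. Expanding all germs at the zeros of $Q_\eta$ and their translates gives the required local oper at the generic point.
\end{proof}

\section{The space of toroidal $q$-opers}\label{sec:space}

\subsection{Gauge transformations of limits}

\begin{Lem}\label{lem:add}
Let $b$ be good and $Q\in Y_b(k)$. Let the zeros of $R$ form a rectangle whose two anticorners are zeros of $\Lambda$, counted with multiplicity. Then $(QR,[\Lambda\nabla R])\in\cL(k+\deg R)$.
\end{Lem}

\begin{proof}
Vary $p,q,\kappa$, the position of the rectangle and the other zeros of $\Lambda$, keeping two zeros of $\Lambda$ at the anticorners. By the openness in Proposition \ref{prop:finite}, $Q$ is a limit of points of $Y(k,N)$ over very general members of this family. As $\cL$ is closed, we may assume that $b$ is such a member. Then $\Z^2$ acts freely and $\Lambda$ is separated. The anticorners are the only zeros of $\Lambda$ on the orbit $\Omega$ of the rectangle.

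Apply Proposition \ref{prop:KP}, with $X$ large enough to cover $\Omega$. It suffices to treat the generic point of $[\tau R,\Lambda\nabla R]$. Identifying its field with $\C$, we are reduced to the following situation. The pair $(Q,\Lambda)$ is a nondegenerate solution, and $Q$ has no zero on $\Omega$. The germs of $\Lambda\nabla R$ on $\Omega$ are units, apart from simple zeros at the two corners.

Let $s$ be an interior point of the polytope in Lemma \ref{lem:min}(b). Multiply the zero of $R$ in the cell $\nu$ by $\exp(\varepsilon s_\nu)$, and the zero of $\Lambda\nabla R$ at the far corner by $\exp\varepsilon$. Consider the expressions $F_x$ of \eqref{eq:Bethe} for the perturbed pair as $\varepsilon\to0$. At the zeros of $Q$ they tend to $\kappa_c$, since \eqref{eq:gauge} preserves $\rho$. At the cell $\nu$, the numerator and the denominator have the same number of factors of order $\varepsilon$. So the limit is $C_\nu M_\nu(s)$, with $C_\nu\neq0$ independent of $s$.

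Multiplying the germs of $\Lambda\nabla R$ by constants $\theta_x$ multiplies $F_x$ by $\theta_x/\theta_{x+e}$. These finitely many ratios can be prescribed arbitrarily, since $e$ has infinite order. For a Zariski dense set of such rescalings on $\Omega$, all $\kappa_{c(\nu)}/C_\nu$ are positive, and it suffices to treat those. Lemma \ref{lem:min}(b) then provides $s$ for which all the Bethe equations hold in the limit. A further rescaling, by constants tending to $1$, makes them exact for small $\varepsilon\ne0$. We obtain nondegenerate solutions converging to the given point.
\end{proof}

Call a point $(Q,[\Lambda])$ of $\cE(k)$ \emph{approximable} if $Q=CQ'$, with $C$ central and $(Q',[\Lambda])\in\cL(k-\deg C)$. The approximable points form a Zariski closed set, because multiplication of polynomials is a finite map.

\begin{Prop}\label{prop:gauge}
Let $b$ be good and let $(Q,[\Lambda])$ be approximable. If $D$ and $\Lambda\nabla D$ are polynomial, then $(QD,[\Lambda\nabla D])$ is approximable.
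\end{Prop}

\begin{proof}
We use induction on $\deg D$. A central factor of $D$ may be removed. If $D\ne1$ has none, Lemma \ref{lem:rect} gives a rectangle $R$ dividing $D$ whose corners are zeros of $\Lambda\nabla D$. Then $\Lambda\nabla(D/R)$ is polynomial and vanishes at the anticorners. Apply the induction hypothesis to $D/R$, and then Lemma \ref{lem:add}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Part (i) was proved in Section \ref{sec:limits}. The products in (ii) are polynomial opers, by Proposition \ref{prop:limit} and \eqref{eq:gauge}. It remains to show that every polynomial oper is approximable.

Suppose that $q$ is not a root of unity, and take any local oper. By Propositions \ref{prop:KP}(a) and \ref{prop:gauge}, the generic point of $[\tau,\Lambda]$ is approximable. Hence so is its specialization $[Q,\Lambda]$.

Suppose that $q$ is a root of unity. Let $D_c$ be the greatest common divisor of the $Q_I$ of charge $c$, normalized by $D_c(0)=1$. Proposition \ref{prop:root} applies to $(Q/D,\Lambda/\nabla D)$. It shows that $\Lambda/\nabla D$ is polynomial, and that this pair is a specialization of a local oper with $q_\eta$ not a root of unity. By the previous paragraph the pair is approximable. By Proposition \ref{prop:gauge}, so is $(Q,[\Lambda])$. This proves (ii).

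Part (iii) follows from the description of central factors after Lemma \ref{lem:rect}. A finite orbit of $e_i$ contributes degree $m_i\delta$ and moves in a one-parameter family. \qed

\subsection{Multiplicities}
We prove the first assertion of Theorem \ref{thm:scheme}. Let $Q\in\Op_b(k)$ and take $N'_c\ge\max(N_c,2k_c)$. In the local ring of $\cB(N')\times\cQ(k)$ at $(b,Q)$, let $\mathfrak a$ be the ideal generated by the coefficients of the $Q_I$ above the degrees prescribed by $N'$. Let $\mathfrak t$ be the tangent space to its zero scheme, with $p,q,\kappa$ held fixed. It defines a polynomial oper over the square-zero extension $B=\C\oplus\mathfrak t^*$.

Deform this oper by Proposition \ref{prop:KP}(b). If $q$ is a root of unity, apply Proposition \ref{prop:root} first. This is allowed: a nontrivial common divisor $D$ of the Pl\"ucker coordinates would make $\Lambda/\nabla D$ polynomial, contrary to Lemma \ref{lem:rect} and separatedness. Separatedness persists in the deformation.

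We arrive at a nondegenerate solution, together with tangent vectors to $\cE(k)$ that specialize to the image of $\mathfrak t$. These vectors satisfy the $|k|$ independent linearized Bethe equations. Rank cannot increase under specialization, and the map $\cB(N')\times\cQ(k)\to\cE(k)$ is a submersion. So $\mathfrak t$ has codimension at least $|k|$.

Thus $\mathfrak a$ contains $|k|$ functions with independent differentials. They cut out a smooth germ of codimension $|k|$. It contains the germ of $Y(k,N')$, which has the same codimension, so the two coincide. Since $\mathfrak a$ vanishes on $Y(k,N')$, these functions generate $\mathfrak a$.

Restrict them to $\cB(N)\times\cQ(k)$. They are $|k|$ equations in $|k|$ unknowns with a finite fibre over $b$. So they define a flat family of complete intersections. Its generic fibre is reduced by Proposition \ref{prop:degree}. The length of $\Op_b(k)$ at $Q$ is therefore the multiplicity of $Q$ in Theorem \ref{thm:main}(i), and the total length is $d(k,N)$. \qed

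\subsection{Example: a nonseparated case}
Let $n=1$ and $t_1=t_2=t$, where $t$ is not a root of unity. In this subsection the integer $j$ denotes the site $w=t^j$. Let $Q$ have zeros $0,1,2$ and let $\Lambda$ have zeros $0,4$. Then $\rho=\Lambda/\nabla Q$ is a polynomial with zeros $1,3$. So $(Q,\Lambda)$ is a gauge transform of the polynomial oper $(1,\rho)$, and all ratios $Q_I/Q_c$ are polynomials. We show that, with at most one exception among the nonresonant $\kappa$, the length of $\Op_b(3)$ exceeds $d(3,2)=10$.

Keep $Q$ fixed and replace $\Lambda$ by $\Lambda+\varepsilon\dot\Lambda$, where $\varepsilon^2=0$ and $\deg\dot\Lambda\le2$. The form $\dot\rho\,dw/w$ has, on $\C^\times$, at most simple poles at the sites $0$ and $4$. Choose $\dot\Lambda$ so that the residues there satisfy
\begin{equation}\label{eq:r}
r_0+\kappa^2r_4=0,\qquad r_4\neq0 .
\end{equation}

We claim that the oper remains polynomial. Let $\phi=Q_I/Q_c$ for a hook partition of size $h$. By \eqref{eq:QQ},
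\[
\kappa^h\phi(x)-\phi(x-e)=\mathrm{const}\cdot\rho(x)\,(\phi'\phi'')(x-e_1),
\]
where $\phi'$ and $\phi''$ belong to a column and a row of total size $h-1$. At $\varepsilon=0$, evaluation at $x=1,3$ gives $\phi(-1)=\kappa^{2h}\phi(3)$. Hence $(\phi'\phi'')(-1)=\kappa^{2h-2}(\phi'\phi'')(3)$.

Assume by induction that $\dot\phi'$ and $\dot\phi''$ are rational, with at most simple poles at the sites $0$ and $2$. The zeros of $\rho$ cancel the shifted poles. So the $\varepsilon$-part of the right side has at most simple poles at $0$ and $4$. By \eqref{eq:r}, its residues satisfy $R_0+\kappa^{2h}R_4=0$. This is the condition for a solution with simple poles at $0$ and $2$ only, the polynomial part being solvable by nonresonance. By uniqueness of the power series solution, $\dot\phi$ has this form.

By the Giambelli identity, every $Q_I/Q_c$ is a determinant of hook ratios, up to sign. So its $\varepsilon$-part has at most simple poles at $0$ and $2$, and $Q_I$ is a polynomial. This proves the claim.

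On the other hand, \eqref{eq:prod} with $Q''=1$ and with denominators cleared holds on all of $Y(3,2)$. On our tangent vector it would give
\[
\kappa^3\Lambda(3)\dot\Lambda(4)=q^r\Lambda(1)\dot\Lambda(0).
\]
By \eqref{eq:r}, the ratio $\dot\Lambda(0)/\dot\Lambda(4)$ is $\kappa^2$ times a nonzero constant independent of $\kappa$. So this equality holds for at most one $\kappa$. For the other values, our vector is tangent to the family of oper schemes but not to $Y(3,2)$.

Let $\cO$ be the local ring of $\cB(2)$ at $b$. Let $\cO_{\Op}$ and $\cO_Y$ be the coordinate rings of these two families over $\cO$. By Theorem \ref{thm:main}(iii) they have the same support, so both are finite over $\cO$, and $\cO_Y$ has rank $10$. If the length were at most $10$, Nakayama's lemma would give surjections $\cO^{10}\to\cO_{\Op}\to\cO_Y$. Both would be isomorphisms, contradicting the previous paragraph. This completes the proof of Theorem \ref{thm:scheme}. \qed

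\end{document}
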